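\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\Udr}{\mathcal U_q^{Dr}}
\newcommand{\Ut}{\tilde{\mathcal U}_q^{Dr}}
\newcommand{\Udj}{\mathcal U_q^{DJ}}
\newcommand{\Ufin}{\mathcal U_q^{fin}}
\newcommand{\td}{\tilde d}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Drinfeld relations from nilpotency]{DRINFELD REALIZATION OF AFFINE
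QUANTUM ALGEBRAS: THE RELATIONS FROM NILPOTENCY.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Damiani's reduced presentation of the Drinfeld
realization $\Udr$ of an affine quantum algebra, untwisted or twisted, and of
the existence of a surjective homomorphism $\psi$ from $\Udr$ to the
Drinfeld--Jimbo algebra $\Udj$. The presentation and the existence of $\psi$ come
from one criterion: Drinfeld's relations hold exactly when certain adjoint
operators are nilpotent on finitely many generators.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{INTRODUCTION.}

Fix an affine Dynkin diagram $X_{\tilde n}^{(k)}$ with $n+1$ vertices. Write
$\Udj$ for its Drinfeld--Jimbo algebra and $\Udr$ for the realization by
generators $C$, $K_i$, $X^\pm_{i,r}$, $H_{i,r}$ proposed in \cite{Dr}. Let $\Ut$
be the larger algebra in which one prescribes only the relations for $C$ and
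$K_i$, the commutators $[X^+,X^-]$ and the first few commutators $[H,X^\pm]$.

Our aim is a simpler proof of the two main results of \cite{Da2}. The first
presents $\Udr$ as the quotient of $\Ut$ by the ordinary Serre relations with
constant parameter, or by one substitute for them when $n=1$ (theorem 11.18
there, theorem \ref{main} here). The second provides a surjective homomorphism
$\psi:\Udr\to\Udj$ (theorems 12.7 and 12.11 there, theorems \ref{psi} and
\ref{onto} here). They make up the first half of Damiani's proof of Drinfeld's
isomorphism theorem. The other half is the injectivity of $\psi$, proved in
\cite{Da3} and not discussed here.

\medskip
In the untwisted case $\psi$ was constructed by Beck \cite{Be}, and the twisted
root vectors were studied in \cite{Da1}. Jing and Zhang \cite{JZ} check the
twisted relations case by case inside $\Udj$; their method relies on a property
of $\Udj$ and does not give the reduced presentation. Negu\c t and Wang
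\cite{NW} reinterpret the twisted relations as wheel conditions. The only proof
of the reduced presentation that we know is the one in \cite{Da2}, which extracts
each relation from the others by chains of $q$-commutators.

\medskip
We replace most of those chains by a fact about $\mathfrak{sl}_2$. Each vertex
$i\ne0$ gives a raising and a lowering adjoint operator $e_i$, $f_i$. The elements
killed by a power of $e_i$ form a subalgebra $\N_i$, and \emph{an element of
$\N_i$ of positive weight which is killed by $f_i$ is zero}. So a relation can be
proved by applying $f_i$ to it once. Conversely a Serre relation only says that a
generator belongs to $\N_i$, and this can be shown without computing the Serre
element. The outcome is theorem \ref{crit}: in a quotient of $\Ut$ with the
natural symmetries, Drinfeld's relations hold if and only if each $\N_i$ contains
$X^+_{i,\td_i}$ and the $X^+_{j,0}$ with $j\neq i$.

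The fact about $\mathfrak{sl}_2$ is classical. Local finiteness of the quantum
adjoint action was studied in \cite{JL}, and it is used in
\cite[appendix B]{KMPY} to obtain the Serre relations on integrable modules.
Other ideas that we borrow, mostly from \cite{Da2}, are credited where they occur
and are proved in full.

\medskip
Sections \ref{sprel} and \ref{sdef} fix the notation and define the algebras. We
take as the definition of $\Udr$ the transcription of Drinfeld's relations used
throughout \cite{Da2}.

Section \ref{sad} introduces $e_i$, $f_i$ and $\N_i$. Section \ref{scte} reduces
all the relations to finitely many identities among the $X^+_{i,r}$.

Section \ref{squad} deduces the quadratic and rank one relations from nilpotency.
Section \ref{sserre} deals with the multiple edge of a twisted diagram and proves
the criterion and the reduced presentation. Two calculations remain there, of
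about half a page each, for $A_{2n}^{(2)}$ and for $D_4^{(3)}$.

Section \ref{spsi} constructs $\psi$ and shows that it is onto. As in \cite{Da2},
we quote from \cite{Be} and \cite{Da1} that the root vectors of $\Udj$ satisfy
the relations of $\Ut$ (theorem \ref{beck}). No relation among the $X^+_{i,r}$
alone is quoted, and the earlier sections do not use this theorem.

The appendix lists the notation.

\section{PRELIMINARIES: DYNKIN DIAGRAMS, WEYL GROUP and $\Udj$.}\label{sprel}

The material of this section is standard; see \cite{Kac}, \cite{Lu} and
\cite[\S1]{Da1}.

\begin{nota}
The set of vertices is $I=\{0\}\cup I_0$ with $I_0=\{1,\dots,n\}$, numbered as in
\cite{Da2}. The Cartan matrix is $(a_{ij})$, the simple roots are $\alpha_i$, and
the null root $\delta$ contains $\alpha_0$ with coefficient $1$. We have
$(\alpha_i|\alpha_j)=d_ia_{ij}$ with $\min_{i\in I_0}d_i=1$, and $q_i=q^{d_i}$.

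For $i,j\in I_0$ put $\td_i=1$ if $k=1$ or the type is $A_{2n}^{(2)}$, put
$\td_i=d_i$ otherwise, and put $\td_{ij}=\max(\td_i,\td_j)$. The short vertex $1$
of $A_{2n}^{(2)}$ is called \emph{special}. All other vertices in $I_0$, in all
types, are \emph{ordinary}.

We write $[m]_c=(c^m-c^{-m})/(c-c^{-1})$, $[m]=[m]_q$ and $[u,v]_c=uv-cvu$.
\end{nota}

\begin{rem}\label{table}
The following can be read off the diagrams.

i) If $i,j\in I_0$ are adjacent, then $a_{ij}=-1$ or $a_{ji}=-1$. If $a_{ij}=-1$,
then $\td_{ij}=\td_i$.

ii) If $k>1$ and $n>1$, exactly one pair $(i,j)$ in $I_0$ has $a_{ij}<-1$. We call
it the \emph{twisted pair}. It has $a_{ij}=-k$, $a_{ji}=-1$, $q_i=q$, $q_j=q^k$
and $\td_i=1$. Moreover $\td_j=1$ if $i$ is special and $\td_j=k$ if $i$ is
ordinary.

iii) Either $a_{0j}=-1$ for some $j$, or all the $a_{0j}$ are even.
\end{rem}

\begin{nota}
Let $W_0\subset W$ be the Weyl groups of $I_0$ and $I$. Define $\lambda_i$, in the
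real span of the $\alpha_j$ with $j\in I_0$, by
$(\lambda_i|\alpha_j)=\td_i\delta_{ij}$. The lattice
$\hat P=\bigoplus\Z\lambda_i$ acts on the root lattice by
$\lambda(\alpha)=\alpha-(\lambda|\alpha)\delta$. The extended Weyl group is
$\hat W=\hat P\rtimes W_0=W\rtimes\T$, where $\T$ is a group of diagram
automorphisms. Its length function $\ell$ is additive on dominant elements of
$\hat P$.
\end{nota}

\begin{defi}
$\Udj$ is generated over $\C(q)$ by $E_i,F_i,K_i^{\pm1}$ ($i\in I$). The $K_i$
commute, and
\[
K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\quad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
For $i\ne j$ one imposes the Serre relation
\begin{equation}\label{serre}
\sum_{a=0}^{1-a_{ij}}(-1)^a\qb{1-a_{ij}}{a}_{q_i}E_i^aE_jE_i^{1-a_{ij}-a}=0
\end{equation}
and its analogue for the $F$'s. The generators with $i\in I_0$ generate the
subalgebra $\Ufin$.
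\end{defi}

\begin{rem}\label{braid}
i) The anti-involution $\Omega$ of $\Udj$ exchanges $E_i$ and $F_i$ and inverts
$K_i$ and $q$.

ii) There are automorphisms $T_w$ ($w\in\hat W$), commuting with $\Omega$, with
$T_{ww'}=T_wT_{w'}$ when the lengths add. Elements of $\T$ permute the
generators. For $T_i=T_{s_i}$ and $j\neq i$ we have $T_i(K_j)=K_jK_i^{-a_{ij}}$,
$T_i^{-1}(E_i)=-K_i^{-1}F_i$ and
\[
T_i^{-1}(E_j)=\sum_{a+b=-a_{ij}}\frac{(-1)^bq_i^{-a}}{[a]_{q_i}!\,[b]_{q_i}!}\,
E_i^aE_jE_i^b .
\]
Reversing the products in this sum gives $T_i(E_j)$.

iii) The $T_{\lambda_i}$ commute, and $T_{\lambda_i}$ fixes $E_j,F_j$ for
$j\in I_0\setminus\{i\}$. In type $A_1^{(1)}$ we have $T_{\lambda_1}=T_\tau T_1$,
where $\tau$ exchanges the two vertices. In type $A_2^{(2)}$ we have
$T_{\lambda_1}=T_0T_1$.
\end{rem}

\section{The DRINFELD REALIZATION: DEFINITION and SYMMETRIES.}\label{sdef}

We recall the algebras $\Ut$ and $\Udr$ of \cite[4.25, 6.1]{Da2}, writing $K_i$
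for the generator called $k_i$ there. Until section \ref{spsi}, the indices $i,j$
lie in $I_0$ unless otherwise stated.

\begin{nota}
Put $b_{ijr}=0$ if $\td_{ij}\nmid r$. Otherwise, with $r=m\td_{ij}\neq0$, put
\[
b_{ijr}=\begin{cases}
[2r]\,(q^{2r}+(-1)^{r-1}+q^{-2r})/r&\text{if $i=j$ is special,}\\
[ma_{ij}]_{q_i}/m&\text{otherwise.}\end{cases}
\]
\end{nota}

\begin{defi}
$\Ut$ is generated over $\C(q)$ by a central element $C^{\pm1}$, commuting
elements $K_i^{\pm1}$, and elements $X^\pm_{i,r}$ ($r\in\td_i\Z$) and $H_{i,r}$
($0\ne r\in\td_i\Z$). For $\td_i\nmid r$ the last two symbols mean $0$. The
relations are $K_iX^\pm_{j,r}K_i^{-1}=q_i^{\pm a_{ij}}X^\pm_{j,r}$,
\[
[X^+_{i,r},X^-_{j,s}]=\delta_{ij}
\frac{C^{-s}K_i\tilde H^+_{i,r+s}-C^{-r}K_i^{-1}\tilde H^-_{i,r+s}}{q_i-q_i^{-1}}
\tag{$XX$}
\]
for $\td_i\mid r$ and $\td_j\mid s$, where
\[
\sum_{r\in\Z}\tilde H^\pm_{i,\pm r}\zeta^r
=\exp\Big(\pm(q_i-q_i^{-1})\sum_{r>0}H_{i,\pm r}\zeta^r\Big),
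\]
and the instances with $|r|\le\td_{ij}$ of
\[
[H_{i,r},X^\pm_{j,s}]=\pm b_{ijr}C^{(r\mp|r|)/2}X^\pm_{j,r+s}.\tag{$HX^\pm$}
\]
These instances are denoted by $(HXL)$.
\end{defi}

\begin{rem}\label{sym}
i) By $(XX)$, $H_{i,r}$ is a polynomial in $C^{\pm1}$, $K_i^{\pm1}$ and the
commutators $[X^+_{i,s},X^-_{i,s'}]$. So it commutes with every $K_j$, and it is
not needed as a generator.

ii) The defining relations of $\Ut$ are preserved by the following maps. The
$\C$-linear anti-involution $\Omega$ inverts $q$, $C$ and $K_i$, and sends
\[
X^\pm_{i,r}\mapsto X^\mp_{i,-r},\qquad H_{i,r}\mapsto H_{i,-r}.
\]
The $\C(q)$-linear anti-involution $\sigma$ fixes $C$, inverts $K_i$, and sends
\[
X^\pm_{i,r}\mapsto X^\pm_{i,-r},\qquad H_{i,r}\mapsto-C^rH_{i,-r};
\]
thus $\sigma(\tilde H^\pm_{i,r})=C^r\tilde H^\mp_{i,-r}$. The automorphism $t_i$
fixes the generators other than $K_i$ and $X^\pm_{i,r}$, and sends
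\[
K_i\mapsto K_iC^{-\td_i},\qquad X^\pm_{i,r}\mapsto X^\pm_{i,r\mp\td_i}.
\]
\end{rem}

\begin{nota}
Once $i$, and possibly $j\neq i$, have been chosen, we write
\[
x_r=X^+_{i,\td_ir},\quad y_s=X^+_{j,s},\quad h=H_{i,\td_i},\quad
z=[x_1,x_0]_{q_i^2},\quad b=b_{ii\td_i}.
\]
So $[h,x_r]=bx_{r+1}$, with $b=[2]_{q_i}$ for $i$ ordinary and
$b=[2][3]=[2]+[4]$ for $i$ special. The symbol $\Sym$ denotes the sum over all
permutations of the parameters $r_1,\dots,r_l$.
\end{nota}

\begin{defi}
$\Udr=\Ut/\I^{Dr}$ is obtained by imposing all the relations $(HX^\pm)$, the
relations
\[
[H_{i,r},H_{j,s}]=\delta_{r+s,0}\,b_{ijr}\frac{C^r-C^{-r}}{q_j-q_j^{-1}},\tag{$HH$}
\]
and the relations below together with their images under $\Omega$.

For $a_{ij}<0$:
\[
[X^+_{i,r+\td_{ij}},X^+_{j,s}]_{q_i^{a_{ij}}}
+[X^+_{j,s+\td_{ij}},X^+_{i,r}]_{q_i^{a_{ij}}}=0.\tag{$XD$}
\]
For $i$ ordinary:
\[
\Sym\,[x_{r_1+1},x_{r_2}]_{q_i^2}=0.\tag{$X1$}
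\]
For $i$ special and $\varepsilon=\pm1$:
\begin{gather}
\Sym\big([x_{r_1+2},x_{r_2}]_{q^2}-q^4[x_{r_1+1},x_{r_2+1}]_{q^{-6}}\big)=0,
\tag{$X2$}\\
\Sym\,[[x_{r_1+\varepsilon},x_{r_2}]_{q^{2\varepsilon}},x_{r_3}]_{q^{4\varepsilon}}=0.
\tag{$X3^\varepsilon$}
\end{gather}
For the twisted pair $(i,j)$, with $p_1=r_1+a$ and $p_2=r_2+k-1-a$:
\[
\Sym\sum_{a=0}^{k-1}q^{2a-k+1}
\big(y_sx_{p_1}x_{p_2}-[2]_{q^k}x_{p_1}y_sx_{p_2}+x_{p_1}x_{p_2}y_s\big)=0.
\tag{$Sk$}
\]
For every other pair $i\neq j$, with $l=1-a_{ij}$:
\[
\Sym\sum_{a=0}^l(-1)^a\qb{l}{a}_{q_i}
x_{r_1}\cdots x_{r_a}\,y_s\,x_{r_{a+1}}\cdots x_{r_l}=0.\tag{$SUL$}
\]
The \emph{Serre relations} $(S)$ are given by the formula of $(SUL)$ for all pairs
$i\ne j$, including the twisted one.
\end{defi}

\begin{defi}
An ideal of $\Ut$, or the corresponding quotient, is \emph{stable} if the ideal is
invariant under $\Omega$ and all the $t_i^{\pm1}$. For example $\I^{Dr}$ is stable.

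For a family $(R)$ as above, $\I_{cte}(R)$ is the ideal generated by the instances
with $r_1=\dots=r_l$ and their images under $\Omega$. It is the smallest stable
ideal containing the instances in which all the parameters are $0$.
\end{defi}

\section{The ADJOINT OPERATORS.}\label{sad}

This section contains the tool on which the proof rests. Here $\A$ is either
$\Udj$ or a quotient of $\Ut$. In the second case we put $E_i=X^+_{i,0}$ and
$F_i=X^-_{i,0}$.

\begin{defi}
An element $u\in\A$ has \emph{$i$-weight} $\mu$ if $K_iuK_i^{-1}=q_i^\mu u$. For
such $u$ put
\[
e_i(u)=[u,E_i]_{q_i^\mu},\qquad f_i(u)=K_i^{-1}[u,F_i],
\]
and extend linearly to $\A$. These operators change the $i$-weight by $2$ and
$-2$. Let $\N_i$ be the set of elements killed by some power of $e_i$.
\end{defi}

\begin{rem}
For $u,v$ of $i$-weights $\mu,\nu$, expanding the definitions gives
\begin{align}
e_i(uv)&=u\,e_i(v)+q_i^\nu e_i(u)\,v,\label{le}\\
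f_i([u,v]_c)&=[f_i(u),v]_{cq_i^{-\nu}}+q_i^{-\mu}[u,f_i(v)]_{cq_i^\mu},\label{lf}\\
(e_if_j-f_je_i)(u)&=\delta_{ij}[\mu]_{q_i}u.\label{ef}
\end{align}
By induction on $m$, the last formula yields
\begin{equation}\label{string}
f_i(u)=0\ \Longrightarrow\
f_ie_i^m(u)=-[m]_{q_i}[\mu+m-1]_{q_i}\,e_i^{m-1}(u).
\end{equation}
\end{rem}

\begin{lem}\label{key}
\textup{i)} $\N_i$ is a subalgebra, and $u\in\N_i$ if and only if
$e_i(u)\in\N_i$. For $j\neq i$ it is preserved by $f_j$ and, in a stable quotient,
by $t_j^{\pm1}$.

\textup{ii)} Let $u\in\N_i$ have $i$-weight $\mu$, and let $f_i(u)=0$. If $\mu>0$
then $u=0$. If $\mu\le0$ then $e_i^{1-\mu}(u)=0$.

\textup{iii)} For $j\neq i$ (with $j=0$ allowed in $\Udj$), $E_j\in\N_i$ if and
only if the Serre relation \eqref{serre} holds.
\end{lem}

\begin{proof}
i) By \eqref{le}, $e_i^m(uv)$ is a linear combination of the products
$e_i^a(u)e_i^{m-a}(v)$. Both $f_j$ and $t_j$ commute with $e_i$.

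ii) Suppose $u\neq0$, and let $m\geq1$ be minimal with $e_i^m(u)=0$. Then
\eqref{string} forces $m=1-\mu$.

iii) By the $q$-binomial theorem, the left side of \eqref{serre} equals
$e_i^{1-a_{ij}}(E_j)$. Now use ii).
\end{proof}

\begin{rem}\label{opserre}
If \eqref{serre} holds in $\A$ for a pair $(i,j)$, then the operators $e_i,e_j$
satisfy the same identity. Indeed $e_i$ is the right adjoint action of $E_i$ for
the coproduct $E_i\mapsto E_i\otimes K_i^{-1}+1\otimes E_i$. The Serre element $s$
is skew-primitive already in the algebra without Serre relations
\cite[4.10]{Ja}. It therefore acts by $u\mapsto us-sKuK^{-1}$ for a monomial $K$
in $K_i,K_j$, and this operator vanishes if $s=0$ in $\A$.
\end{rem}

\begin{rem}
In $\Ut$, for $r>0$, we have $f_i(X^+_{i,r})=\tilde H^+_{i,r}/(q_i-q_i^{-1})$.
This is $H_{i,r}$ plus a polynomial in the $H_{i,r'}$ with $0<r'<r$. If
$r\le\td_{ij}$, these $H_{i,r'}$ commute with $X^+_{j,s}$ by $(HXL)$. Hence
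\begin{equation}\label{fx}
[f_i(X^+_{i,r}),X^+_{j,s}]=b_{ijr}X^+_{j,r+s}\qquad(0<r\le\td_{ij}).
\end{equation}
Moreover $f_i(x_1)=h$, $e_i(h)=bx_1$ and $e_i(x_1)=z$.
\end{rem}

\section{REDUCTION to RELATIONS with CONSTANT PARAMETER.}\label{scte}

We show that it suffices to check one instance of each relation among the
$X^+_{i,r}$. The method is that of \cite[7.15, 7.16, 9.12, 9.14]{Da2}; compare
also \cite{Be} and \cite{Le}. Writing it in terms of polynomials lets us treat all
types at once.

\begin{lem}\label{cte}
Consider one of $(X1)$, $(X2)$, $(X3^\varepsilon)$, $(Sk)$, $(S)$, for fixed
vertices, with parameters $r_1,\dots,r_l$. Let $\A$ be a stable quotient in which
one instance with $r_1=\dots=r_l$ holds. If $l\le2$, or if $(HX^+)$ holds in $\A$,
then all instances hold.
\end{lem}

\begin{proof}
Let $N_s:\C(q)[\zeta_1^{\pm1},\dots,\zeta_l^{\pm1}]\to\A$ be the linear map
sending $\zeta_1^{r_1}\cdots\zeta_l^{r_l}$ to the expression following $\Sym$. We
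must show that $V=\bigcap_s\ker N_s$ contains every symmetric Laurent polynomial.

The action of $t_i^{\mp1}$ shows that $V$ is closed under multiplication by
$(\zeta_1\cdots\zeta_l)^{\pm1}$. Together with the action of $t_j$, it also shows
that $1\in V$. For $0<m<l$ and $r=m\td_i$ we have
\[
[H_{i,r},N_s(p)]=b_{iir}N_s\big((\zeta_1^m+\dots+\zeta_l^m)p\big)+b_{ijr}N_{s+r}(p),
\]
where the last term is absent if $y_s$ does not occur. For $l=2$ this uses only
$(HXL)$. As $b_{iir}\ne0$, the space $V$ is closed under multiplication by the
first $l-1$ power sums. These and $(\zeta_1\cdots\zeta_l)^{\pm1}$ generate the
ring of symmetric Laurent polynomials.
\end{proof}

\begin{nota}
Given $i,j$, define $g(t)=\sum_{a=0}^dg_at^a$, of degree $d$, by
\[
g(t)=\begin{cases}(1-q^4t)(1+q^{-2}t)&\text{if $i=j$ is special,}\\
1-q_i^{a_{ij}}t^{\td_{ij}}&\text{otherwise.}\end{cases}
\]
In both cases $g_0=1$ and $g_d=-q_i^{a_{ij}}$. For $\td_i\mid r$ and $\td_j\mid s$
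put
\[
R_{ij}(r,s)=\sum_{a=0}^dg_a\big(X^+_{i,r+d-a}X^+_{j,s+a}+X^+_{j,s+d-a}X^+_{i,r+a}\big)
=R_{ji}(s,r).
\]
We write $R_{ij}=0$ if all these elements vanish. This is $(X1)$ or $(X2)$ if
$i=j$, it is $(XD)$ if $a_{ij}<0$, and it follows from $(SUL)$ if $a_{ij}=0$.
\end{nota}

\begin{prop}\label{HX}
The relations $(HX^\pm)$ and $(HH)$ hold in every stable quotient in which
$R_{ij}=0$ for all $i,j$.
\end{prop}

\begin{proof}
We may work in the quotient of $\Ut$ by all the $R_{ij}(r,s)$ and their images
under $\Omega$. Since $\sigma R_{ij}(r,s)=R_{ij}(-r-d,-s-d)$, this algebra inherits
$\sigma$, as well as $\Omega$ and the $t_i$. So among the relations $(HX^\pm)$ it
is enough to prove $(HX^+)$ for $r>0$.

Fix $i,j$. For $\td_j\mid a$, let $D^a$ be the shift
$X^+_{j,s}\mapsto X^+_{j,s+a}$ induced by $t_j^{-a/\td_j}$. Put
$g^*(t)=t^dg(1/t)$ and $\Psi(\zeta)=K_i\sum_m\tilde H^+_{i,m}\zeta^m$, and define
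elements $\Pi(m,s)$ by
\[
\sum_{m\ge0}\Pi(m,s)\zeta^m=\Psi(\zeta)\cdot g(\zeta D)X^+_{j,s}
+g^*(\zeta D)X^+_{j,s}\cdot\Psi(\zeta).
\]
They all vanish exactly when conjugation by $\Psi(\zeta)$ acts on the $X^+_{j,s}$
as $-g^*(\zeta D)/g(\zeta D)$. This conjugation is conjugation by $K_i$ composed
with $\exp\big((q_i-q_i^{-1})\sum_{r>0}\zeta^r\ad H_{i,r}\big)$. On the other
hand, by the definition of $b_{ijr}$,
\[
-g^*(t)/g(t)=q_i^{a_{ij}}\exp\Big((q_i-q_i^{-1})\sum_{r>0}b_{ijr}t^r\Big).
\]
Take logarithms modulo $\zeta^{m_0+1}$. We find that $(HX^+)$ holds for
$0<r\le m_0$ if and only if $\Pi(m,s)=0$ for all $m\le m_0$ and all $s$.

In particular $(HXL)$ gives $\Pi(m,s)=0$ for $m<d$. Also $\Pi(m,s)=0$ if
$\td_i\nmid m$. By the action of $t_j$, the vanishing of $\Pi(m,s)$ does not depend
on $s\in\td_j\Z$. Finally, for $r,s\geq0$, $(XX)$ gives
\[
0=(q_i-q_i^{-1})[R_{ij}(r,s),F_i]=\Pi(r+d,s)+\delta_{ij}\Pi(s+d,r);
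\]
the terms in $K_i^{-1}$ cancel because $g_0X^+_{j,p}K_i^{-1}+g_dK_i^{-1}X^+_{j,p}=0$
for all $p$. Taking $r=s=0$ shows that $\Pi(d,\cdot)=0$. Taking $s=0$ then shows
that $\Pi(r+d,\cdot)=0$ for all $r\ge0$. This proves $(HX^\pm)$.

For $s>0$ we have $\tilde H^+_{j,s}=(q_j-q_j^{-1})K_j^{-1}[X^+_{j,s},F_j]$. So
$(HX^\pm)$ and $(XX)$ give
\[
[H_{i,r},\tilde H^+_{j,s}]=\begin{cases}0&\text{if }r>0,\\
b_{ijr}(C^r-C^{-r})\tilde H^+_{j,r+s}&\text{if }r<0.\end{cases}
\]
Thus the derivation $\ad H_{i,r}$ multiplies $\sum_s\tilde H^+_{j,s}\zeta^s$ by a
central factor, namely $0$ or $b_{ijr}(C^r-C^{-r})\zeta^{-r}$. It therefore sends
the logarithm of the series to that factor. This is $(HH)$ for $s>0$, and
$\Omega$ gives the case $s<0$.
\end{proof}

\section{The QUADRATIC and RANK ONE RELATIONS.}\label{squad}

We now draw the first consequences of nilpotency. In this section and the next,
$\A$ is a stable quotient of $\Ut$. We write $e=e_i$ and $f=f_i$, and ``weight''
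means $i$-weight.

\begin{lem}\label{rankone}
Suppose that $x_1\in\N_i$. Then $\N_i$ contains $h$ and all the $x_r$ with
$r\geq1$, and $R_{ii}=0$. If $i$ is ordinary, $z=0$. If $i$ is special,
\begin{equation}\label{zx}
[z,x_0]_{q^4}=0\qquad\text{and}\qquad[z,x_1]_{q^{-4}}=0.
\end{equation}
Up to scalars, these are $(X3^1)$ with all parameters $0$ and $(X3^{-1})$ with all
parameters $1$.
\end{lem}

\begin{proof}
The first claim follows from $e(h)=bx_1$ and $[h,x_r]=bx_{r+1}$. By lemma
\ref{cte}, to get $R_{ii}=0$ it suffices to show that $R_{ii}(0,0)=0$. The element
$z=e(x_1)$ lies in $\N_i$, has weight $4$, and by \eqref{ef} satisfies
\[
f(z)=(b-[2]_{q_i})x_1.
\]

If $i$ is ordinary, then $f(z)=0$. So $R_{ii}(0,0)=2z=0$ by lemma \ref{key}.

Let $i$ be special. Then $f(z)=[4]x_1$, so $fe(z)=0$ by \eqref{ef}, and
$e(z)=0$ by lemma \ref{key}. This is the first equation of \eqref{zx}. Put
$z'=[z,x_1]_{q^{-4}}$. By \eqref{lf}, the following holds already in $\Ut$
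(compare \cite[10.1]{Da2}):
\begin{align*}
f(z')&=[4](1-q^{-6})x_1^2-q^{-4}b\big([x_2,x_0]_{q^2}+(1-q^2)x_1^2\big)\\
&=-q^{-4}b\big([x_2,x_0]_{q^2}-(q^4-q^{-2})x_1^2\big)=-\tfrac12q^{-4}b\,R_{ii}(0,0).
\end{align*}
So $R_{ii}(0,0)$ lies in the ideal of $\Ut$ generated by $z'$. The
anti-automorphism $t_i^{-1}\sigma$ sends $x_r$ to $x_{1-r}$, hence $z'$ to
$-q^{-4}e(z)$ and $R_{ii}(0,0)$ to $R_{ii}(-1,-1)$. Thus $R_{ii}(-1,-1)$ lies in
the ideal generated by $e(z)$, and it vanishes in $\A$. Applying $t_i^{-1}$ gives
$R_{ii}(0,0)=0$. Then $f(z')=0$ in $\A$, and $z'=0$ by lemma \ref{key}.
\end{proof}

\begin{lem}\label{neighbour}
If $a_{ij}<0$ and $E_j\in\N_i$, then $x_1\in\N_i$.
\end{lem}

\begin{proof}
Suppose first that $\td_j\le\td_i$, and put $d=\td_i=\td_{ij}$. By lemma
\ref{key}\,i), $\N_i$ contains $y_d$, hence $f_j(y_d)$, hence $ef_j(y_d)$. By
\eqref{fx} the last element is $[a_{ji}]_{q_j}x_1$, and we are done. This is the
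idea of \cite[10.5]{Da2}.

If $\td_j>\td_i$, that argument leads only to $x_k$, so we proceed differently.
Now $(i,j)$ is the twisted pair and $b_{ij1}=0$, so $e_j(h)=f_j(h)=0$. Put
$v=f(h)$. By \eqref{ef}, $e_j(v)=0$ and $e(v)=bh$. For $a\geq1$ the element
$e^a(v)=be^{a-1}(h)$ is killed by $f_j$ and has $j$-weight $1-a$. Hence
\[
f_je_je^a(v)=[a-1]_{q_j}e^a(v)\qquad(a\geq1).
\]
By lemma \ref{key}\,iii) and remark \ref{opserre},
$\sum_a(-1)^a\qb{k+1}{a}_qe^{k+1-a}e_je^a(v)=0$. The term $a=0$ vanishes, and
applying $f_j$ gives
\[
\Big(\sum_{a=1}^{k+1}(-1)^a\qb{k+1}{a}_q[a-1]_{q_j}\Big)e^{k+1}(v)=0.
\]
The polynomial $\sum_{a\ge0}(-1)^a\qb{k+1}{a}_qt^a$ vanishes at
$t=q^{\pm k}=q_j^{\pm1}$. So the sum in parentheses would be $0$ if it started at
$a=0$, and therefore it equals $-[-1]_{q_j}=1$. Thus $v\in\N_i$, and
$x_1=b^{-2}e^2(v)\in\N_i$.
\end{proof}

\begin{lem}\label{XD}
If $a_{ij}=-1$ and $E_j\in\N_i$, then $R_{ij}=0$.
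\end{lem}

\begin{proof}
Put $d=\td_{ij}=\td_i$. The element $R_{ij}(0,0)=[x_1,y_0]_{q_i^{-1}}+e(y_d)$ has
weight $1$, and it lies in $\N_i$ by lemma \ref{neighbour}. By \eqref{lf} and
\eqref{ef}, $f$ sends it to $[h,y_0]+y_d=0$. So it vanishes by lemma \ref{key}.
Now apply $t_i$ and $t_j$.
\end{proof}

\section{The SERRE RELATIONS.}\label{sserre}

It remains to compare $(Sk)$ with the Serre relation for the twisted pair. After
that we state the criterion and the reduced presentation.

\begin{nota}\label{twn}
Let $(i,j)$ be the twisted pair. Put $y=y_0$, of weight $-k$, and
$u_r=[y,x_r]_{q^k}$, of weight $2-k$. Let $S$ be the expression following $\Sym$
in $(Sk)$, with all parameters $0$. With $\kappa=q^2+q^{-2}$ and $\beta=q^2+1$,
put
\[
M=\begin{cases}\kappa\,e(u_1)-q^{-2}[y,z]_{q^4}&\text{if }k=2,\\
\beta\,e(u_2)+[u_1,x_1]_q&\text{if }k=3.\end{cases}
\]
These combinations appear in \cite[\S5]{Da2}.
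\end{nota}

\begin{lem}\label{M}
Suppose that $x_1\in\N_i$ and $R_{ij}=0$. Then:

\textup{i)} $u_d=q^ke(y_d)$, where $d=\td_j$;

\textup{ii)} $S$ is a nonzero scalar multiple of $M$;

\textup{iii)} $f(M)=0$.
\end{lem}

\begin{proof}
i) This is the equation $R_{ij}(0,0)=0$.

ii) For $k=2$, expanding the brackets gives $S=q^{-1}M$. For $k=3$, lemma
\ref{rankone} gives $R_{ii}=0$, that is, in particular,
\begin{equation}\label{quad}
[x_{r+1},x_r]_{q^2}=0,\qquad[x_{r+1},x_{r-1}]_{q^2}=(q^2-1)x_r^2.
\end{equation}
Expanding and eliminating $x_2x_0$ by \eqref{quad} gives $S=(1-q^{-2}+q^{-4})M$.

iii) By \eqref{lf} and \eqref{fx}, $f(u_r)=-q^kb_{ijr}y_r$ for $0<r\le\td_j$. If
$i$ is ordinary, this is $0$ for $0<r<k$.

For $k=2$ and $i$ ordinary, $z=0$ and $fe(u_1)=0$.

For $i$ special, $fe(u_1)=q^2[2]e(y_1)=[2]u_1$ and
$f([y,z]_{q^4})=q^2[4]u_1$, while $\kappa[2]=[4]$.

For $k=3$, $fe(u_2)=u_2$ and $f([u_1,x_1]_q)=q[u_1,h]=-\beta u_2$.
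\end{proof}

\begin{prop}\label{twisted}
Suppose that $x_1\in\N_i$ and $R_{ij}=0$. Then $S=0$ if and only if $y\in\N_i$.
\end{prop}

\begin{proof}
If $y\in\N_i$, then $M\in\N_i$ by lemma \ref{rankone}. Its weight is $4-k>0$, and
$f(M)=0$. So $M=0$ by lemma \ref{key}.

Conversely let $M=0$. It is enough to prove that $u_1\in\N_i$. Indeed, if $i$ is
ordinary then $[h,y]=0$, so $u_{r+1}=b^{-1}[h,u_r]$ lies in $\N_i$ for all
$r\geq1$. Thus in every case $u_d\in\N_i$ for $d=\td_j$. Lemma \ref{M}\,i) then
gives $y_d\in\N_i$, and so $y=t_j(y_d)\in\N_i$.

If $k=2$ and $i$ is ordinary, then $z=0$ and $M=0$ says that $e(u_1)=0$. In the
two remaining cases we prove that $e^2(u_1)=0$, using the general identity
\begin{equation}\label{jac}
[[u,v]_c,w]_{c'}=q^2[[u,w]_{q^{-2}c'},v]_{q^{-2}c}+[u,[v,w]_{q^2}]_{q^{-2}cc'}.
\end{equation}

\smallskip
\emph{Type $A_{2n}^{(2)}$.} For $u$ of weight $\mu$, put $B(u)=[u,x_1]_{q^{-\mu}}$
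and $Z_c(u)=[u,z]_c$. The operator $B$ obeys \eqref{le} with $q^{-\nu}$ in place
of $q^\nu$, and $e(z)=B(z)=0$ by \eqref{zx}. These facts and \eqref{jac} give
\[
eZ_c=q^4Z_{q^{-4}c}\,e,\qquad BZ_c=q^{-4}Z_{q^4c}\,B,\qquad eB-q^2Be=Z_1.
\]
Put $v=e(y)$. Lemma \ref{M}\,i) reads $B(y)=u_1=q^2t_j^{-1}(v)$. Since
$q^{-2}Z_{q^4}+q^2Z_{q^{-4}}=\kappa Z_1$, the equation $M=0$ has the two forms
\[
\kappa\,eB(y)=q^{-2}Z_{q^4}(y),\qquad\kappa\,B(v)=-Z_{q^{-4}}(y).
\]
Apply $B$ to the first, and cancel $q^2t_j^{-1}$, which commutes with $e$, $B$ and
$Z_c$. Apply $e$ to the second. We obtain
\[
\kappa\,Be(v)=q^{-6}Z_{q^8}(v),\qquad\kappa\,eB(v)=-q^4Z_{q^{-8}}(v).
\]
Therefore
\[
\kappa Z_1(v)=-(q^4Z_{q^{-8}}+q^{-4}Z_{q^8})(v)=-(q^4+q^{-4})Z_1(v),
\]
so $Z_1(v)=0$. Applying $e$ to the first form now gives
$\kappa\,e^2(u_1)=q^2Z_1(v)=0$.

\smallskip
\emph{Type $D_4^{(3)}$.} We rearrange the first part of the calculation in
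\cite[11.6]{Da2}; the rest of it is not needed. Put $P_c(u)=[u,x_0]_c$. These
operators are linear forms in left and right multiplication by $x_0$, so they
commute. By \eqref{jac} and \eqref{quad},
\begin{equation}\label{move}
[P_c(u),x_1]_{c'}=q^{-2}P_{q^2c}\big([u,x_1]_{q^2c'}\big).
\end{equation}
The equations $M=0$ and $t_i(M)=0$ read
\[
[u_1,x_1]_q=-\beta P_{q^{-1}}(u_2),\qquad
\beta[u_1,x_{-1}]_{q^{-1}}=-P_qP_{q^3}(y).
\]
Applying $b^{-1}\ad h$ to the second one and using \eqref{move}, we get
\[
\beta[u_2,x_{-1}]_{q^{-1}}=-(\beta P_{q^{-1}}+P_q+q^{-2}P_{q^5})(u_1)
=-q^{-2}\beta^2P_q(u_1).
\]
Now compute $w=[[u_1,x_1]_q,x_{-1}]_q$ in two ways from these three equations,
with the help of \eqref{quad}--\eqref{move}:
\begin{align*}
w&=-\beta[P_{q^{-1}}(u_2),x_{-1}]_q
=-\beta q^2P_{q^{-3}}\big([u_2,x_{-1}]_{q^{-1}}\big)=\beta^2P_{q^{-3}}P_q(u_1),\\
w&=q^2[[u_1,x_{-1}]_{q^{-1}},x_1]_{q^{-1}}+(q^2-1)[u_1,x_0^2]\\
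&=-q^{-2}\beta^{-1}P_{q^3}P_{q^5}(u_1)+(q^2-1)P_1P_{-1}(u_1).
\end{align*}
Hence $u_1$ is killed by
\[
q^2\beta^3P_{q^{-3}}P_q+P_{q^3}P_{q^5}-q^2(q^4-1)P_1P_{-1}
=(q^4+q^2+1)^2P_qP_{q^{-1}},
\]
the equality being an identity of binary quadratic forms. As
$P_qP_{q^{-1}}(u_1)=e^2(u_1)$, the proof is complete.
\end{proof}

\begin{thm}\label{crit}
The relations of $\Udr$ hold in a stable quotient $\A$ of $\Ut$ if and only if
\[
X^+_{i,\td_i}\in\N_i\quad\text{and}\quad E_j\in\N_i\qquad
\text{for all }i\in I_0\text{ and }j\in I_0\setminus\{i\}.\tag{$N$}
\]
If $n>1$, the conditions on the $X^+_{i,\td_i}$ follow from those on the $E_j$.
\end{thm}

\begin{proof}
The last claim is lemma \ref{neighbour}.

Suppose that the relations hold. Then $(X1)$ gives $e(x_1)=0$, or $(X3^1)$ gives
$e^2(x_1)=0$. We have $E_j\in\N_i$ by proposition \ref{twisted} for the twisted
pair, and by $(SUL)$ for the others.

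Suppose that $(N)$ holds. By lemma \ref{key}\,iii), $(SUL)$ holds with all
parameters $0$. We have $R_{ij}=0$ for all $i,j$: for $i=j$ by lemma
\ref{rankone}, for adjacent vertices by lemma \ref{XD} and remark \ref{table}\,i),
and for $a_{ij}=0$ by applying $t_i,t_j$ to $[E_i,E_j]=0$. Proposition \ref{HX}
gives $(HX^\pm)$ and $(HH)$. Lemma \ref{rankone} and proposition \ref{twisted}
give $(X3^{\pm1})$ and $(Sk)$ with constant parameter. Lemma \ref{cte} gives all
the other instances of $(SUL)$, $(X3^{\pm1})$ and $(Sk)$. Their images under
$\Omega$ hold by stability.
\end{proof}

\begin{thm}[{\cite[11.18]{Da2}}]\label{main}
\textup{i)} In type $A_1^{(1)}$, $\Udr=\Ut/\I_{cte}(X1)$.

\textup{ii)} In type $A_2^{(2)}$, $\Udr=\Ut/\I_{cte}(X3^1)$.

\textup{iii)} If $n>1$, $\Udr=\Ut/\I_{cte}(S)$. Moreover all the Serre relations
$(S)$ hold in $\Udr$.
\end{thm}

\begin{proof}
The three ideals are the smallest stable ideals containing, respectively,
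$e(x_1)$, $e^2(x_1)$, and the elements $e_i^{1-a_{ij}}(E_j)$. By theorem
\ref{crit} they contain $\I^{Dr}$. The opposite inclusion is clear in i) and ii).
In iii) it holds because $\Udr$ satisfies $(N)$, and hence \eqref{serre} by lemma
\ref{key}\,iii). The last claim follows from lemma \ref{cte}.
\end{proof}

The presentations of lowest degree given in \cite[10.8]{Da2} follow as well. They
differ from theorem \ref{main} only if there is a twisted pair.

\begin{cor}
In the setting of notation \ref{twn}, $\I^{Dr}$ is the smallest stable ideal
containing $\I_{cte}(SUL)$ and the following elements:

\textup{i)} $e(z)$ and $S$, in type $A_{2n}^{(2)}$;

\textup{ii)} $e(u_1)$, in the other types with $k=2$;

\textup{iii)} $z$ and either one of $S$, $M$, in type $D_4^{(3)}$.
\end{cor}

\begin{proof}
These elements vanish in $\Udr$ by lemmas \ref{rankone} and \ref{M}. Conversely,
by theorem \ref{crit} it suffices to show that $y\in\N_i$ in the quotient. We have
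$R_{ij}=0$ by lemma \ref{XD}, applied to $(j,i)$. We also have $x_1\in\N_i$: this
is clear in i) and iii), and in ii) it follows from $f_j(u_1)=-q^2x_1$. So $S=0$
in all three cases, by lemmas \ref{rankone} and \ref{M}, and proposition
\ref{twisted} applies.
\end{proof}

\section{The HOMOMORPHISM $\psi$ from $\Udr$ to $\Udj$.}\label{spsi}

We apply the criterion to the root vectors of $\Udj$.

\begin{nota}
Choose $o:I_0\to\{\pm1\}$ taking opposite values at adjacent vertices. If $k=2$
and the twisted pair $(i,j)$ has $i$ ordinary, require $o(i)=1$. Put
$K_\delta=\prod_{i\in I}K_i^{m_i}$, where $\delta=\sum_{i\in I}m_i\alpha_i$.
\end{nota}

The next statement says that the root vectors satisfy $(XX)$ and $(HXL)$. It is
contained in \cite{Be} for $k=1$ and in \cite[\S\S2--5]{Da1} in general, and it is
also the starting point of \cite[\S12]{Da2}.

\begin{thm}[Beck, Damiani]\label{beck}
There is a $\C(q)$-algebra homomorphism $\tilde\psi:\Ut\to\Udj$ with
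$C\mapsto K_\delta$, $K_i\mapsto K_i$ and
\[
X^+_{i,\td_ir}\mapsto o(i)^rT_{\lambda_i}^{-r}(E_i),\qquad
X^-_{i,\td_ir}\mapsto o(i)^rT_{\lambda_i}^{r}(F_i).
\]
\end{thm}

\begin{rem}\label{inter}
Let $\epsilon_i$ be the automorphism of $\Ut$ which multiplies the $X^\pm_{i,r}$
by $o(i)$ and fixes the other generators. By remark \ref{braid},
\[
\Omega\tilde\psi=\tilde\psi\Omega,\qquad
T_{\lambda_i}\tilde\psi=\tilde\psi\,t_i\epsilon_i.
\]
The map $\epsilon_i$ is a scalar on each joint weight space of the $K_j$, so it
preserves every ideal. Hence $\ker\tilde\psi$ is stable, and $\im\tilde\psi$ is
preserved by $\Omega$ and the $T_{\lambda_i}$.
\end{rem}

\begin{thm}[{\cite[12.7]{Da2}}]\label{psi}
$\tilde\psi$ induces a homomorphism $\psi:\Udr\to\Udj$.
\end{thm}

\begin{proof}
We check $(N)$ in $\Ut/\ker\tilde\psi\subseteq\Udj$. The Serre relations of $\Udj$
give $E_j\in\N_i$ for all $j\in I\setminus\{i\}$, and for $n>1$ nothing more is
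needed.

Let $n=1$. We must show that $T_{\lambda_1}^{-1}(E_1)\in\N_1$. By remark
\ref{braid}\,ii) and the $q$-binomial theorem, $w=T_1^{-1}(E_0)$ is a multiple of
$e_1^{-a_{10}}(E_0)$, so $w\in\N_1$. In type $A_1^{(1)}$ we have
$T_{\lambda_1}^{-1}(E_1)=w$. In type $A_2^{(2)}$, $w$ has weight $4$ and
\[
T_{\lambda_1}^{-1}(E_1)=T_1^{-1}(-E_1E_0+q^{-4}E_0E_1)=K_1^{-1}[F_1,w]=-f_1(w).
\]
By \eqref{string} this is a multiple of $e_1^3(E_0)\in\N_1$.
\end{proof}

\begin{thm}[{\cite[12.11]{Da2}}]\label{onto}
$\psi$ is surjective.
\end{thm}

\begin{proof}
The image contains $\Ufin$ and $K_\delta^{\pm1}$, hence $K_0^{\pm1}$, and it is
preserved by $\Omega$. So we need only show that it contains $E_0$.

We claim that $T_w(\Ufin)\subseteq\im\psi$ for $w=s_0$ and for $w\in\T$. For these
$w$, the roots $w^{\pm1}(\alpha_j)$ with $j\in I_0$ are positive. Choose $v\in W_0$
with $\lambda=wv\in\hat P$. Since
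$w^{-1}(\alpha_j)=v(\alpha_j)+(\lambda|\alpha_j)\delta$ is positive, $\lambda$ is
dominant, so $T_\lambda$ is a product of $T_{\lambda_i}$'s. Since the
$w(\alpha_j)$ are positive, $\ell(\lambda)=\ell(w)+\ell(v)$, so
$T_\lambda=T_wT_v$. As $T_v(\Ufin)=\Ufin$, we get
$T_w(\Ufin)=T_\lambda(\Ufin)\subseteq\im\psi$ by remark \ref{inter}.

If $a_{0j}=-1$ for some $j$, the image therefore contains
\[
[T_0(E_j),F_j]=[-E_0E_j+q_0^{-1}E_jE_0,F_j]=\frac{q_0^{-2}-1}{q_j-q_j^{-1}}E_0K_j,
\]
and hence $E_0$.

Otherwise all the $a_{0j}$ are even, and $W$ preserves the parity of the
coefficient of $\alpha_0$. If $\td_i=1$, then $\lambda_i(\alpha_i)=\alpha_i-\delta$,
so $\lambda_i$ does not preserve this parity. Its component $\tau\in\T$ must then
move the vertex $0$, and $E_0\in T_\tau(\Ufin)\subseteq\im\psi$.
\end{proof}

\section{APPENDIX: NOTATIONS.}

The table indicates where the recurring symbols are defined.

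\begin{center}
\begin{tabular}{ll}
$\td_i$, $\td_{ij}$; special, ordinary; twisted pair & section \ref{sprel}\\
$\lambda_i$, $\hat P$, $\T$, $T_w$, $\Udj$, $\Ufin$ & section \ref{sprel}\\
$\Ut$, $\Udr$, $\I^{Dr}$, $\I_{cte}$; stable & section \ref{sdef}\\
$b_{ijr}$, $x_r$, $y_s$, $h$, $z$, $b$; $\Omega$, $\sigma$, $t_i$ & section \ref{sdef}\\
$e_i$, $f_i$, $\N_i$; $i$-weight & section \ref{sad}\\
$R_{ij}$ & section \ref{scte}\\
$u_r$, $S$, $M$, $\kappa$, $\beta$; $(N)$ & section \ref{sserre}\\
$o$, $\tilde\psi$, $\psi$ & section \ref{spsi}
\end{tabular}
\end{center}

\end{document}
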